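\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
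\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\td}{td}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\title[Fibered threefolds and crepant resolutions]{Stability conditions on fibered threefolds\\ and crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a geometric stability condition on a smooth projective threefold belongs to the distinguished component of the stability manifold, provided that tensoring by some nontrivial globally generated line bundle moves its slicing by less than one.
It follows that the distinguished component is preserved by the relative Fourier--Mukai transforms of K3 and abelian surface fibrations, and that the McKay correspondence connects the stability conditions of a projective threefold orbifold to the large volume limit of its crepant resolution.
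\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Every smooth complex projective variety $X$ carries Bridgeland stability conditions \cite{Bri07}.
This was proved by Li \cite{Li26}, using the uniqueness theorem for products of curves of Li, Macr\`i, Perry, Stellari and Zhao \cite{LMPSZ}.
By \cite{LLL,Che26}, Li's stability conditions satisfy the support property on the numerical Grothendieck group and, for all polarizations, lie in a single connected component $\Stab^\dagger(X)$ of the stability manifold, called the \emph{distinguished component}.

The definition of this component uses $X$, and not only its derived category.
Mirror symmetry predicts that the different geometric models of one category, such as an orbifold and its crepant resolution, or a fibration and its dual, are limits of one connected K\"ahler moduli space, and hence of one component of the stability manifold (see \cite{AGM,Bri09}).
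Results of this kind are known for K3 surfaces \cite{Har12}, for the local projective plane \cite{BM11}, and for categories of objects supported on the fibers of a Calabi--Yau fibration \cite{Tod09}.
For projective threefolds the prediction is not automatic, since the stability manifold can have infinitely many components \cite{Nor26}; in general, even its geometric locus can be disconnected \cite{OY26}.
In this paper we give a criterion for recognizing the distinguished component of a threefold, and use it to prove the prediction for relative moduli spaces of sheaves and for the McKay correspondence.

\subsection{Main results}
A stability condition $\sigma=(Z,\cP)$ is \emph{geometric} if the skyscraper sheaves $k(x)$ are all stable of the same phase.
For a line bundle $H$, we set
\[
\delta_H(\sigma)\coloneqq\sup_{E\neq0}\,\bigl|\phi_{\cP}^\pm(E\otimes H)-\phi_{\cP}^\pm(E)\bigr| .
\]

\begin{theo}\label{thm:Main}
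Let $X$ be a smooth projective threefold and let $\sigma\in\Stab(X)$ be geometric.
If $\delta_H(\sigma)<1$ for some nontrivial globally generated line bundle $H$, then $\sigma\in\Stab^\dagger(X)$.
\end{theo}

The hypothesis is a form of the condition introduced by Li \cite{Li25,Li26} in order to restrict stability conditions to divisors.
The essential point is that $H$ need not be ample: it may be pulled back along a birational contraction, or from a curve.
The hypothesis is then preserved by equivalences which are linear over the base, and we immediately obtain the following.

\begin{coro}\label{cor:Equivalence}
Let $\Phi\colon\Db(X')\to\Db(X)$ be an equivalence between smooth projective threefolds such that $\Phi(-\otimes H')\cong\Phi(-)\otimes H$, for nontrivial globally generated line bundles $H'$ and $H$.
If the objects $\Phi(k(x'))$ are stable of the same phase for some $\sigma\in\Stab^\dagger(X)$ with $\delta_H(\sigma)<1$, then $\Phi(\Stab^\dagger(X'))=\Stab^\dagger(X)$.
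\end{coro}

Our first application concerns relative moduli spaces.

\begin{theo}\label{thm:Fibration}
Let $X\to Y$ and $X'\to Y$ be nonconstant morphisms from smooth projective threefolds to a projective variety.
Let $\Phi\colon\Db(X')\to\Db(X)$ be an equivalence whose kernel is a sheaf on $X'\times_YX$ which is a flat family over $X'$ of Gieseker stable sheaves, for some polarization of $X$.
Then $\Phi(\Stab^\dagger(X'))=\Stab^\dagger(X)$.
\end{theo}

This applies to the equivalences constructed by Bridgeland and Maciocia \cite{BrM02} for threefolds fibered in K3 or abelian surfaces, with no condition on the singular fibers.
In particular, a K3 fibered Calabi--Yau threefold and its relative Fourier--Mukai partners have their large volume limits in the same connected component.

Our second application concerns stability conditions induced from a quotient stack, in the way used for threefolds of Kummer type in \cite{BMS16} and for Hilbert schemes in \cite{LMPSZ}.
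Let a finite group $\Gamma$ act faithfully on a smooth projective threefold $M$, with stabilizers acting on tangent spaces with determinant one.
By \cite{BKR}, the $\Gamma$-Hilbert scheme $X$ is a crepant resolution of $M/\Gamma$, and the universal cluster gives an equivalence $\Phi\colon\Db(X)\to\Db([M/\Gamma])$.

\begin{theo}\label{thm:McKay}
In this situation, let $\sigma_0$ be the stability condition on $\Db([M/\Gamma])$ induced by one of Li's stability conditions on $M$, for a $\Gamma$-invariant polarization and sufficiently large volume.
Then $\Phi^{-1}(\sigma_0)$ belongs to $\Stab^\dagger(X)$, and lies in the closure of its geometric locus.
\end{theo}

Our arguments are specific to dimension three.
They do not decide the analogous question for the stability conditions on Hilbert schemes constructed in \cite{LMPSZ}, and they do not apply to equivalences which are not linear over a positive-dimensional base.

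\subsection{Outline of the proofs}
The imaginary part of the central charge of a geometric stability condition, suitably normalized, has the form $\omega\ch_2^B-\alpha\ch_0$ with $\omega$ ample.
For Li's stability conditions $\alpha$ is large, while in Theorem~\ref{thm:Main} it is arbitrary.
The proof has three steps.

In Section~\ref{subsec:Restricting} we restrict $\sigma$ to members of $|H|$, and show that its heart is obtained from $\Coh(X)$ by two tilts, the first of which uses slopes for the curve class $\omega H$.
The idea of controlling a heart by its restrictions to fibers comes from \cite[Section~3]{LMPSZ}, and the identification of Li's hearts as double tilts by means of hyperplane sections is due to Cheng and Feyzbakhsh \cite{CF26}.
In Section~\ref{subsec:Comparing} we show that two stability conditions lie in the same component if they have the same imaginary part and all their small deformations have hearts of this form.
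In Section~\ref{subsec:Raising}, which is the main step, we deform $\sigma$ so as to make $\alpha$ arbitrarily large while keeping this property.
No Bogomolov--Gieseker inequality is used beyond the existence of Li's stability conditions.

Section~\ref{sec:Prelim} collects preliminaries, and Section~\ref{sec:Applications} contains the proofs of Theorems~\ref{thm:Fibration} and~\ref{thm:McKay}.

\subsection{Conventions}
We work over $\C$, and functors between derived categories are derived.
We write $\Stab(X)$ for the space of stability conditions with the support property on $\Knum(X)$, and fix a norm $\|\cdot\|$ on $\Knum(X)_\R$.
The cohomology sheaves of $E$ are denoted $\cH^i(E)$, and $E(kH)\coloneqq E\otimes H^{\otimes k}$.
The letter $C$ denotes a positive constant which does not depend on the object under consideration.

\section{Preliminaries on stability conditions}\label{sec:Prelim}

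In this section we recall the facts we need about geometric stability conditions and the distinguished component, and then prove two deformation lemmas.
Throughout, $X$ is a smooth projective threefold.

We follow the notation of \cite[Section~2]{LMPSZ}.
For $\sigma=(Z,\cP)$ we write $\cA=\cP((0,1])$ and $I=\Im Z$.
We denote by $\dist$ the distance between slicings; thus $\delta_H(\sigma)=\dist(\cP,\cP\otimes H)$, and $\delta_H(\sigma)<1$ is an open condition.
By the support property, if $J$ is an interval of length less than one, then
\begin{equation}\label{eq:Support}
\|E\|\leq C_J\,|Z(E)|\qquad\text{for all }E\in\cP(J).
\end{equation}

\subsection{Geometric stability conditions}

\begin{lemm}[{cf.\ \cite[Lemma~10.1]{Bri08}}]\label{lem:Geometric}
Consider a stability condition on a smooth projective variety of dimension $n\in\{2,3\}$ for which all skyscraper sheaves are stable of phase $1$.
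\begin{enumerate}
\item We have $\cP(>0)\subset\D^{\leq0}$ and $\cP(\leq1)\subset\D^{\geq1-n}$, and $\cH^{1-n}(E)$ is torsion free for $E\in\cP(\leq1)$.
\item Sheaves lie in $\cP((1-n,1])$, torsion sheaves lie in $\cP((2-n,1])$, and sheaves of dimension at most one lie in $\cP((0,1])$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $E$ be stable of phase in $(0,1]$, and not a skyscraper sheaf.
Then $\Hom(E,k(x)[i])$ vanishes for $i<0$ and, by Serre duality, for $i\geq n$.
Hence $E$ is represented by a complex of vector bundles in degrees $[1-n,0]$.
This gives (1), and (2) follows by taking orthogonals.
\end{proof}

Let $\Geo(X)\subset\Stab(X)$ be the set of geometric stability conditions for which $k(x)$ has phase $1$ and central charge $-1$.
It is open in the locus $Z(k(x))=-1$ (see \cite[Proposition~9.4]{Bri08} and \cite[Proposition~3.3]{BM11}).
For $\sigma\in\Geo(X)$ we can write $I=\omega\ch_2+\gamma\ch_1+c\ch_0$, where $\omega\in\NS(X)_\R$ and $\gamma$ is a real curve class.
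By Lemma~\ref{lem:Geometric}(2), the class $\omega$ is nef.
Since this remains true for small deformations of $\sigma$, it is ample.
By the Hodge index theorem, there are then unique $B\in\NS(X)_\R$ and $\alpha\in\R$ such that
\begin{equation}\label{eq:I}
I=\omega\ch_2^B-\alpha\ch_0,\qquad\text{where }\ch^B\coloneqq e^{-B}\ch .
\end{equation}

\subsection{The distinguished component}
Let $A$ be a very ample line bundle, let $X\subset\PP^n$ be the embedding defined by $|A|$, and let $N_X$ be its normal bundle.
We will use the following results.

\begin{theo}[{\cite{Li26}, \cite[Theorems~1.1 and~1.3]{LLL}, \cite[Section~2]{CF26}, \cite[Corollary~B and Theorem~E]{Che26}}]\label{thm:Li}
There is a continuous family $\tau_{a,b}\in\Geo(X)$, for real $a\gg0$ and $b\in\R$, obtained by restricting stability conditions from $\PP^n$, with central charge
\[
Z_{a,b}(E)=-\int_Xe^{-(b+ia)A}\td(N_X)^{-1}\ch(E),
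\]
and with the following properties.
\begin{enumerate}
\item We have $\tau_{a,b}\otimes A=\tau_{a,b+1}$ and $\delta_A(\tau_{a,b})\leq n/(\pi a)$.
\item For each $G\in\Db(X)$, the dimension of $\Hom(G,E)$ is bounded by a constant times the $\tau_{a,b}$-mass of $E$.
\item The connected component $\Stab^\dagger(X)$ containing this family does not depend on $A$.
\end{enumerate}
\end{theo}

Property (1) is established for rational parameters in the proof of \cite[Corollary~2.9]{CF26}, and follows in general by continuity.

\begin{coro}\label{cor:Pic}
Let $L$ be a line bundle on $X$.
Then tensoring by $L$ preserves $\Stab^\dagger(X)$, and $\delta_L(\tau_{a,b})\to0$ as $a\to\infty$.
\end{coro}

\begin{proof}
The first claim holds for very ample $L$ by Theorem~\ref{thm:Li}(1) and (3), and such bundles generate the Picard group.
For the second, truncating a resolution shows that each of $L$ and $L^{-1}$ is a direct summand of a bounded complex in degrees $\leq0$ whose terms are sums of powers of $A$.
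Hence $\cP(\geq\phi)\otimes L^{\pm1}\subset\cP(\geq\phi-C/a)$ for all $\phi$.
This bounds the change in $\phi^-$, and taking orthogonals bounds the change in $\phi^+$.
\end{proof}

\subsection{Two deformation lemmas}
The first lemma changes the real part of the central charge while keeping the heart.
Deformations of this kind are studied systematically in \cite{Li25}.

\begin{lemm}\label{lem:RealPart}
Let $\sigma\in\Stab(X)$ and let $W\colon\Knum(X)\to\R$ be a homomorphism.
Assume that there exist $c,\eta>0$ such that
\[
1+\frac{W(E)}{\Re Z(E)}\geq c
\]
for all semistable $E$ whose phase is within $\eta$ of an integer.
Then the segment $Z+uW$, $u\in[0,1]$, lifts to a path in $\Stab(X)$ starting at $\sigma$, along which $\cA$ and $\cP(1)$ are constant.
\end{lemm}

\begin{proof}
Consider the quadratic form
\[
q=\Re Z\cdot(\Re Z+W)+C\,I^2-\varepsilon\|\cdot\|^2 .
\]
On semistable objects with phase near an integer, the first term is bounded below by a positive multiple of $\|E\|^2$.
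On the other semistable objects, the same holds for $I^2$.
Thus $q\geq0$ on all semistable objects if $C$ is large and $\varepsilon>0$ is small.
On the kernel of $Z+uW$ we have $q=-u(1-u)W^2-\varepsilon\|\cdot\|^2$, which is negative definite.
The segment therefore lifts by \cite[Proposition~A.5]{BMS16}.

Let $\cP$ and $\cP'$ be slicings on this path with $\dist(\cP,\cP')<\frac14$.
Given $E\in\cP(>0)$, take the triangle $E'\to E\to F$ with $E'\in\cP'(>0)$ and $F\in\cP'((-\frac14,0])$.
Then $I(F)\leq0$.
On the other hand, $E$ and $E'[1]$ lie in $\cP(>0)$, so $F\in\cP((0,\frac14))$.
Hence $F=0$.
This shows that $\cA$ is constant, and so is $\cP(1)=\{E\in\cA\mid I(E)=0\}$.
\end{proof}

The second lemma is a maximum principle for the phases of sheaves as $\alpha$ increases.

\begin{lemm}\label{lem:Maximum}
Let $\sigma_t$, $t\in[0,1]$, be a path in $\Geo(X)$ with $I_t=I_0-\lambda(t)\ch_0$, where $\lambda$ is nondecreasing.
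Then
\[
\Coh(X)\cap\cP_0(\leq0)\subset\cP_1(\leq0)\qquad\text{and}\qquad\Coh(X)\cap\cP_0(>-1)\subset\cP_1(>-1).
\]
\end{lemm}

\begin{proof}
By subdividing the path, we may assume that $\dist(\cP_0,\cP_1)<\frac14$.
Note that $I_0\geq I_1$ on sheaves.

Let $G\in\cP_0(\leq0)$ be a sheaf, and take the triangle $G'\to G\to G''$ with $G'\in\cP_1((0,\frac14))$ and $G''\in\cP_1(\leq0)$.
By Lemma~\ref{lem:Geometric} we have $G'\in\D^{\leq0}$ and $G''\in\D^{\geq-1}$, so $G'$ is a sheaf.
If it is nonzero, then $I_0(G')\geq I_1(G')>0$.
But $G''[-1]$ and $G$ lie in $\cP_0(\leq0)$, so $G'\in\cP_0((-\frac14,0])$ and $I_0(G')\leq0$.
Hence $G'=0$.

Now let $G\in\cP_0(>-1)$ be a sheaf, and take $G'\to G\to G''$ with $G'\in\cP_1(>-1)$ and $G''\in\cP_1((-\frac54,-1])$.
This time $G'\in\D^{\leq1}$ and $G''\in\D^{\geq0}$, so $G''$ is a sheaf and $I_0(G'')\geq I_1(G'')\geq0$.
But $G$ and $G'[1]$ lie in $\cP_0(>-1)$, so $G''\in\cP_0((-1,-\frac34))$.
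Hence $G''=0$.
\end{proof}

\section{Recognizing the distinguished component}\label{sec:Criterion}

This section is devoted to the proof of Theorem~\ref{thm:Main}.
We introduce a class of admissible stability conditions, show that their component is determined by the imaginary part of the central charge (Proposition~\ref{prop:Compare}), and show that $\alpha$ can be increased within this class (Proposition~\ref{prop:Raise}).

Throughout, $X$ is a smooth projective threefold and $H$ is a nontrivial globally generated line bundle.
For $\sigma\in\Geo(X)$ with imaginary part \eqref{eq:I}, we set
\[
R\coloneqq\omega H\ch_1^B,\qquad\mu\coloneqq R/\ch_0,\qquad m\coloneqq\tfrac12\,\omega H^2\geq0 .
\]
Then
\begin{equation}\label{eq:Twist}
I(E(kH))=I(E)+kR(E)+k^2m\ch_0(E),\qquad\mu(E(kH))=\mu(E)+2km .
\end{equation}
If $m>0$, smooth members of $|H|$ are connected.
If $m=0$, then $|H|$ maps $X$ onto a curve, so its general members are disjoint and $H$ is trivial on each member.

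\subsection{Restricting to divisors}\label{subsec:Restricting}
Since the class $\omega H$ is movable, sheaves have Harder--Narasimhan filtrations for $\mu$ \cite{GKP16}, where torsion sheaves are given slope $+\infty$.
We write $\mu^\pm$ for the extremal slopes, and let $\cB$ be the heart consisting of the objects $E\in\D^{[-1,0]}$ with $\mu^+(\cH^{-1}(E))\leq0<\mu^-(\cH^0(E))$.
Note that $R\geq0$ on $\cB$.

\begin{defi}
We say that $\sigma\in\Geo(X)$ is
\begin{enumerate}
\item \emph{generic} if $\mu(v)\notin\Z m$ for all $v\in\Knum(X)$ of nonzero rank;
\item \emph{compatible} if sheaves with $\mu^+<0$ lie in $\cP(\leq0)$ and sheaves with $\mu^->0$ lie in $\cP(>-1)$;
\item \emph{admissible} if every stability condition in some neighborhood of $\sigma$ in $\Geo(X)$ is compatible, with respect to its own slope function.
\end{enumerate}
\end{defi}

If $\sigma$ is generic and compatible, then $\cB\subset\cP((-1,1])$ by Lemma~\ref{lem:Geometric}.
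Hence $\cA$ is a tilt of $\cB$: setting
\[
\cT\coloneqq\cB\cap\cA\qquad\text{and}\qquad\cF\coloneqq\cB\cap\cA[-1],
\]
we obtain torsion pairs $(\cT,\cF)$ in $\cB$ and $(\cF[1],\cT)$ in $\cA$.

\begin{lemm}\label{lem:Restrict}
Let $\sigma\in\Geo(X)$ satisfy $\delta_H(\sigma)<1$.
\begin{enumerate}
\item For a smooth member $i\colon S\hookrightarrow X$ of $|H|$, the categories $\cP_S(\phi)=\{G\mid i_*G\in\cP(\phi)\}$ form a slicing of $\Db(S)$.
If $E\in\cP(>0)$ then $E|_S\in\cP_S(>0)$, and if $E\in\cP(\leq1)$ then $E(H)|_S\in\cP_S(\leq2)$.
\item If $E\in\cP(>0)$ then $\mu^-(\cH^0(E))\geq m$, and if $E\in\cP(\leq1)$ then $\mu^+(\cH^{-2}(E))\leq-m$.
\item Sheaves with $\mu^+<m$ lie in $\cP(\leq0)$, and sheaves with $\mu^->-m$ lie in $\cP(>-1)$.
Moreover, $\sigma$ is admissible.
\item We have $\cP(\leq0)\otimes H^{-1}\subset\cP(\leq0)$ and $\cP(>0)\otimes H\subset\cP(>0)$.
\end{enumerate}
\end{lemm}

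\begin{proof}
(1) The triangle $E\to E\otimes\cO_S\to E(-H)[1]$ shows that $\phi^-(E\otimes\cO_S)\geq\phi^-(E)$.
By \cite[Corollary~2.2.2]{Pol07}, this implies that $\cP_S$ is a slicing.
The last claim follows from the triangle $E(H)\to E(H)\otimes\cO_S\to E[1]$.

(2) By Lemma~\ref{lem:Geometric}, the heart $\cP_S((0,1])$ is the tilt of $\Coh(S)$ at a torsion pair $(\cT_S,\cF_S)$, where $\cF_S$ consists of torsion free sheaves.
We have $I\circ i_*\geq0$ on $\cT_S$ and $I\circ i_*\leq0$ on $\cF_S$.
If $E\in\cP(>0)$ and $Q$ is a torsion free quotient of $\cH^0(E)$, then $Q|_S$ is a quotient of $\cH^0(E|_S)\in\cT_S$.
Thus
\[
R(Q)-m\rk Q=I(Q)-I(Q(-H))\geq0 .
\]
If $E\in\cP(\leq1)$ and $G\subset\cH^{-2}(E)$, then for general $S$ we have $G(H)|_S\subset\cH^{-2}(E(H)|_S)\in\cF_S$.
Thus $R(G)+m\rk G\leq0$.

(3) For a sheaf $G$, we have $\Hom(E,G)=\Hom(\cH^0(E),G)$ if $E\in\cP(>0)$, and $\Hom(G,E[-2])=\Hom(G,\cH^{-2}(E))$ if $E\in\cP(\leq1)$.
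The first claim therefore follows from (2).
In particular $\sigma$ is compatible, and it is admissible because $\delta_H<1$ is an open condition.

(4) We first check that $\cF_S\otimes H^{-1}\subset\cF_S$.
This is clear if $m=0$.
If $m>0$ and $G\in\cF_S$, then every nonzero subsheaf $G'\subset G(-H)$ satisfies $I(i_*G')=I(i_*G'(H))-2m\rk G'<0$, so $G(-H)\in\cF_S$.
It follows that $\cP_S(\leq1)$ is preserved by $H^{-1}$.
If now $E\in\cP(\leq0)$, then $E(H)|_S$, and hence $E|_S$, lies in $\cP_S(\leq1)$.
The triangle $i_*E|_S[-1]\to E(-H)\to E$ gives the first inclusion, and the second follows by taking orthogonals.
\end{proof}

\subsection{Comparing admissible stability conditions}\label{subsec:Comparing}

\begin{prop}\label{prop:Compare}
Two admissible stability conditions $\sigma_1,\sigma_2\in\Geo(X)$ with the same imaginary part $I$ lie in the same connected component of $\Stab(X)$.
\end{prop}

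\begin{proof}
Choose a neighborhood $U$ of $I$, in the space of real functionals vanishing on $k(x)$, with the following property: for $I'\in U$ and $j=1,2$, there is a compatible $\sigma_j'\in\Geo(X)$ with central charge $\Re Z_j+iI'$ and $\dist(\cP_j,\cP_j')<\frac14$, depending continuously on $I'$ and equal to $\sigma_j$ for $I'=I$.

Suppose that $I'\in U$ is very general.
Then $\sigma_1'$ and $\sigma_2'$ are generic, and the kernel of $I'$ on $\Knum(X)$ consists of multiples of $[k(x)]$.
The hearts $\cA_1'$ and $\cA_2'$ are tilts of the same heart $\cB'$, at torsion pairs $(\cT_j',\cF_j')$.
An object of $\cT_1'\cap\cF_2'$ has $I'=0$, so its class is a multiple of $[k(x)]$.
If the object were nonzero, this multiple would be positive because it lies in $\cA_1'$, and negative because it lies in $\cA_2'[-1]$.
Hence $\cT_1'\cap\cF_2'=0$, that is, $\cT_1'\subset\cT_2'$.
By symmetry,
\begin{equation}\label{eq:SameHeart}
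\cA_1'=\cA_2'\qquad\text{for very general }I'\in U .
\end{equation}
A given object of $\cP_1(>0)$ lies in $\cP_1'(>0)=\cP_2'(>0)$ for very general $I'$ close enough to $I$, and hence lies in $\cP_2(\geq0)$.
Similarly $\cP_2(>0)\subset\cP_1(\geq0)$.

Set $W=\Re Z_2-\Re Z_1$, and fix $\varepsilon>0$ such that $I\pm\varepsilon W$ lie in the interior of $U$.
We claim that $\cA_1=\cA_2$.
By symmetry, it suffices to show that no $E\in\cP_1(>0)$ has a last $\sigma_2$-Harder--Narasimhan factor $Q$ of phase $0$.
In the triangle $E'\to E\to Q$ we have $E'[1]\in\cP_2(>1)\subset\cP_1(>0)$, so $Q\in\cP_1(>0)$.
For very general $I'$ close to $I$ we then have $Q\in\cP_2'((0,1))$, so $I'(Q)>0$.
As $I(Q)=0$, the class of $Q$ is a multiple of $[k(x)]$; but then $I'(Q)=0$, a contradiction.
We denote the common heart by $\cA$.

Next, let $E\in\cP_1([\frac12,1])$, and let $Q$ be its last $\sigma_2$-Harder--Narasimhan factor.
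It is a quotient of $E$ in $\cA$, so $Q\in\cP_1([\frac12,1])$ and $\Re Z_1(Q)\leq0$.
Suppose that its $\sigma_2$-phase is at most $\frac12$.
By \eqref{eq:SameHeart}, we get $Q\in\cA_2'$ for all very general $I'\in U$.
Hence $I'(Q)\geq0$ for all $I'$ in the interior of $U$, and in particular
\[
I(Q)\geq\varepsilon W(Q)\geq\varepsilon\Re Z_2(Q).
\]
Setting $\eta=\frac1\pi\arctan\varepsilon$, we conclude that $\cP_1([\frac12,1])\subset\cP_2([\eta,1])$.
The same argument, applied to the first Harder--Narasimhan factor and to $I+\varepsilon W$, gives $\cP_1((0,\frac12])\subset\cP_2((0,1-\eta])$.

Finally, let $E\in\cA$ be $\sigma_1$-semistable of phase close to $1$.
Then $\Re Z_2(E)\leq I(E)/\varepsilon$, and $\|E\|\leq C|Z_2(E)|$ by \eqref{eq:Support}, while $I(E)/\|E\|$ is small.
Hence $-\Re Z_2(E)$ is bounded below by a fixed positive multiple of $\|E\|$.
For phases close to $0$, the same holds for $\Re Z_2(E)$.
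Lemma~\ref{lem:RealPart} thus gives a path from $\sigma_1$ to $(Z_2,\cA)=\sigma_2$.
\end{proof}

\subsection{Increasing the volume}\label{subsec:Raising}

\begin{prop}\label{prop:Raise}
Let $\sigma\in\Geo(X)$ be generic with $\delta_H(\sigma)<1$.
For every $\Lambda>0$, the connected component of $\sigma$ contains an admissible stability condition with imaginary part $I-\Lambda\ch_0$.
\end{prop}

We fix such a $\sigma$ for the rest of this subsection.
We will first add a large multiple of $R$ to the real part.
This forces objects of phase near $\frac12$ to have rank bounded above by a small multiple of $I$, after which the imaginary part can be changed.

\begin{lemm}\label{lem:Sign}
There is a constant $C_0\geq1$ such that $R\leq C_0I$ on $\cP([\frac12,1])$ and $-R\leq C_0I$ on $\cP((0,\frac12])$.
\end{lemm}

\begin{proof}
For small $\varepsilon>0$, let $\sigma_\pm\in\Geo(X)$ be the compatible deformations of $\sigma$ with imaginary parts $I\mp\varepsilon R$, at distance less than $\frac14$ from $\sigma$.
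Their slope functions are $\mu\mp2\varepsilon m$.
For $E\in\cA$, write
\begin{equation}\label{eq:FT}
0\longrightarrow F[1]\longrightarrow E\longrightarrow T\longrightarrow0,\qquad F\in\cF,\ T\in\cT .
\end{equation}

If $E\in\cP([\frac12,1])$, then $T\in\cP([\frac12,1])\subset\cP_+(>0)$.
By compatibility $\cH^{-1}(T)\in\cP_+(\leq0)$, so $T\in\cP_+((0,1])$.
Hence $\varepsilon R(E)\leq\varepsilon R(T)\leq I(T)\leq I(E)$.

If $E\in\cP((0,\frac12])$, then $F\in\cP_-(\leq0)$.
By compatibility $\cH^0(F)\in\cP_-(>-1)$, so $F\in\cP_-((-1,0])$.
Hence $-\varepsilon R(E)\leq\varepsilon R(F)\leq I(F[1])\leq I(E)$.
\end{proof}

By Lemma~\ref{lem:Sign}, the functional $W=KR$ satisfies the hypothesis of Lemma~\ref{lem:RealPart} for every $K\geq0$.
We obtain a continuous family
\[
\sigma_K=(Z+KR,\cP_K)\in\Geo(X),\qquad K\geq0,
\]
with constant heart $\cA$.

For $j\geq0$, Lemma~\ref{lem:Restrict}(4) shows that the condition $G(-jH)\in\cP(\leq0)$ passes to subobjects of $G$ in $\cA$, and that the condition $G(jH)\in\cP(>1)$ passes to quotients.
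We use this repeatedly below.

\begin{lemm}\label{lem:Bounded}
For each integer $j\geq1$, the following hold for $K\gg0$.
\begin{enumerate}
\item If $G\in\cT\cap\cP_K([\frac14,1])$ satisfies $G(-jH)\in\cP(\leq0)$ and $I(G)\leq jR(G)$, then $G=0$.
\item If $G\in\cF[1]\cap\cP_K((0,\frac34])$ satisfies $G(jH)\in\cP(>1)$ and $I(G)\leq-jR(G)$, then $G=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We claim that for each $j\geq0$ there is a constant $C'_j$ such that
\begin{align}
\Re Z(G)&\geq-C'_jI(G)&&\text{if }G\in\cT\text{ and }G(-jH)\in\cP(\leq0),\label{eq:Lower}\\
\Re Z(G)&\leq C'_jI(G)&&\text{if }G\in\cF[1]\text{ and }G(jH)\in\cP(>1).\label{eq:Upper}
\end{align}
We use induction on $j$; for $j=0$ the hypotheses force $G=0$.
Set $\eta=\frac12(1-\delta_H(\sigma))$.

The inequality \eqref{eq:Lower} holds, with a suitable constant, for all objects of $\cP((0,1-\eta])$.
Replacing $G$ by a step of its Harder--Narasimhan filtration, we may therefore assume that $G\in\cP((1-\eta,1])$.
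Then $G_1\coloneqq G(-H)$ lies in $\cP((\eta,1])$.
It also lies in $\cB$: twisting does not increase the slopes of $\cH^{-1}$, and the condition on $\cH^0$ follows from Lemma~\ref{lem:Restrict}(2) and genericity.
Thus the inductive hypothesis applies to $G_1\in\cT$.
Since the phases of $G_1$ exceed $\eta$, it gives $|Z(G_1)|\leq CI(G_1)$, and hence $\|G_1\|\leq CI(G_1)$ by \eqref{eq:Support}.
As tensoring by $H$ is an automorphism of $\Knum(X)$, we get $|Z(G)|\leq CI(G_1)$.
Finally, $R-m\ch_0$ is nonnegative on $\cH^{-1}(G)[1]$, and on $\cH^0(G)$ by Lemma~\ref{lem:Restrict}(2).
So $I(G_1)\leq I(G)$ by \eqref{eq:Twist}, which proves \eqref{eq:Lower}.

For \eqref{eq:Upper}, we may likewise pass to a quotient and assume that $G=F[1]\in\cP((0,\eta))$.
Then $G_1\coloneqq G(H)$ lies in $\cP((0,1-\eta))$, and in $\cF[1]$ by Lemma~\ref{lem:Restrict}(2).
As before, induction gives $|Z(G)|\leq CI(G_1)$.
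The functional $R+m\ch_0$ is nonnegative on $\cH^0(F)$ and on $\cH^{-1}(F)[1]$, so $I(G_1)\leq I(G)$.
This proves the claim.

Now take $K>j(C_j'+1)$.
In case (1) we have
\[
I(G)\geq\Re Z(G)+KR(G)\geq(K/j-C_j')\,I(G).
\]
Hence the central charge of $G$ for $\sigma_K$ vanishes, and $G=0$.
In case (2) we have $-I(G)\leq\Re Z(G)+KR(G)\leq(C_j'-K/j)\,I(G)$, with the same conclusion.
\end{proof}

\begin{lemm}\label{lem:Rank}
For each $\varepsilon>0$, the following hold for $K\gg0$:
\begin{align*}
\rk\cH^0(E)&\leq\varepsilon I(E)\qquad\text{for all }E\in\cP_K([\tfrac14,1]),\\
\rk\cH^{-2}(E)&\leq\varepsilon I(E)\qquad\text{for all }E\in\cP_K((0,\tfrac34]).
\end{align*}
\end{lemm}

\begin{proof}
Fix an integer $k\geq1$.
We prove both inequalities for $K\gg0$ with $\varepsilon=C/k$, where $C$ does not depend on $k$ or $K$.

\smallskip
\emph{The case $m>0$.}
Let $E\in\cP_K([\frac14,1])$, with $T$ as in \eqref{eq:FT}, so that $\cH^0(E)=\cH^0(T)$.
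We claim that $\mu^-(\cH^0(T))>k$.
Otherwise, let $Q$ be the last $\mu$-Harder--Narasimhan factor of $\cH^0(T)$, so $m\leq\mu(Q)\leq k$.
By genericity there is an integer $1\leq j\leq(k+m)/2m$ such that $Q(-jH)$ has slope in $(-m,m)$.
By Lemma~\ref{lem:Restrict}(3), we have $Q(-jH)\in\cP((-1,0])$, and so $I(Q)\leq jR(Q)$ by \eqref{eq:Twist}.
The map $T\to Q$ is surjective in $\cB$, so $Q\in\cT$.
Let $G\neq0$ be its image in $\cA$.
Then $G\in\cT\cap\cP_K([\frac14,1])$.
By surjectivity in $\cB$, the object $Q/G$ has no nonzero map to $\cT$, so it lies in $\cF[1]$.
Thus
\[
I(G)\leq I(Q)\leq jR(Q)\leq jR(G)\qquad\text{and}\qquad G(-jH)\in\cP(\leq0),
\]
contradicting Lemma~\ref{lem:Bounded}(1).

It follows that $k\rk\cH^0(E)\leq R(T)$.
Write $T$ as an extension of a quotient $T''\in\cP((0,\frac12))$ by a subobject $T'\in\cP([\frac12,1])$.
We have $R(T')\leq C_0I(T')$ by Lemma~\ref{lem:Sign}.
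Since $T''\in\cP_K([\frac14,1])$ and $\Re Z(T'')\geq0$, we also have $KR(T'')\leq I(T'')$.
For $K\geq1$, we obtain $k\rk\cH^0(E)\leq C_0I(E)$.

Now let $E\in\cP_K((0,\frac34])$, so that $\cH^{-2}(E)=\cH^{-1}(F)$.
Suppose that the first $\mu$-Harder--Narasimhan factor $Q$ of this sheaf has $-k\leq\mu(Q)\leq-m$.
For some $j$ in the same range, $Q(jH)\in\cP((-1,0])$, and so $I(Q)\leq-jR(Q)$.
The map $Q[1]\to F$ is injective in $\cB$, so $Q[1]\in\cF$, and the kernel of $Q[2]\to F[1]$ in $\cA$ lies in $\cT$.
Its image $G\neq0$ therefore satisfies $I(G)\leq-jR(G)$ and $G(jH)\in\cP(>1)$, contradicting Lemma~\ref{lem:Bounded}(2).
Hence $k\rk\cH^{-2}(E)\leq-R(F[1])$.
The part of $F[1]$ with $\sigma$-phases greater than $\frac12$ is a subobject of $E$ with $\Re Z\leq0$, so it satisfies $-KR\leq I$; the remaining part satisfies $-R\leq C_0I$ by Lemma~\ref{lem:Sign}.
Thus $k\rk\cH^{-2}(E)\leq C_0I(E)$.

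\smallskip
\emph{The case $m=0$.}
We first bound the ranks of sheaves on a smooth member $S\in|H|$, omitting $i_*$ from the notation.
Choose $\kappa>0$ such that the imaginary parts $I\mp\kappa\omega^2\ch_1$ are realized by stability conditions in $\Geo(X)$ at distance less than $\frac14$ from $\sigma$.
Applying Lemma~\ref{lem:Geometric}(2) to them, we find that a sheaf $G$ on $S$ satisfies
\begin{equation}\label{eq:Fiber}
\kappa\,\omega^2\ch_1(G)\leq|I(G)|\qquad\text{if }G\in\cP([\tfrac14,1])\text{ or }G[1]\in\cP((0,\tfrac34]).
\end{equation}
The same holds with $\cP_K$ in place of $\cP$.
Indeed, the $\sigma$-Harder--Narasimhan factors of $G$ come from $S$ by Lemma~\ref{lem:Restrict}(1), so $R$ vanishes on them.
A quotient of $\sigma$-phase less than $\frac14$, or a subobject of $\sigma$-phase greater than $\frac34$, occurring in this filtration would thus violate the corresponding condition for $\cP_K$.

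Let $S_1,\dots,S_k\in|H|$ be general.
For $E\in\cA$ there are triangles
\begin{equation}\label{eq:Triangles}
E(-kH)\longrightarrow E\longrightarrow\bigoplus_lE|_{S_l},\qquad E\longrightarrow E(kH)\longrightarrow\bigoplus_lE|_{S_l}.
\end{equation}
By Lemma~\ref{lem:Restrict}, we have $E|_{S_l}\in\cP((0,2])$, $E(-kH)\in\cP((-1,1])$ and $E(kH)\in\cP((0,2])$.
Note also that $\cB$ is preserved by tensoring with $H$.

Let $E\in\cP_K([\frac14,1])$.
Truncating $E(-kH)$ at phase $0$ and twisting back gives a triangle $E'\to E\to G$ with $E'(-kH)\in\cA$ and $G(-kH)\in\cA[-1]$.
Since $E'\in\cP((0,2])$ and $G\in\cP((-1,1])$, it is a short exact sequence in $\cA$.
We have $I(G)\leq kR(G)$.
Moreover $G\in\cT$, because a subobject $F[1]\in\cF[1]$ would satisfy $F(-kH)[1]\in\cB[1]\cap\cP(\leq0)=0$.
By Lemma~\ref{lem:Bounded}(1) we get $G=0$, that is, $E(-kH)\in\cA$.
By \eqref{eq:Triangles}, the object $E$ therefore surjects onto the degree zero $\cA$-cohomology of $\bigoplus_lE|_{S_l}$.
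As the heart on $S_l$ is a tilt of $\Coh(S_l)$, it follows that $\bigoplus_l\cH^0(E|_{S_l})$ is a quotient of $E$ in $\cA$.
By \eqref{eq:Fiber},
\[
I(E)\geq k\,\kappa\,(\omega^2H)\rk\cH^0(E).
\]

Let $E\in\cP_K((0,\frac34])$.
Truncating $E(kH)$ at phase $1$ gives in the same way a subobject $G\subset E$ with $G(kH)\in\cA[1]$ and $(E/G)(kH)\in\cA$.
It satisfies $I(G)\leq-kR(G)$, and it lies in $\cF[1]$ because $\cB\cap\cP(>1)=0$.
By Lemma~\ref{lem:Bounded}(2) we get $E(kH)\in\cA$.
By \eqref{eq:Triangles}, the degree $-1$ $\cA$-cohomology of $\bigoplus_lE|_{S_l}$ is then a subobject of $E$, and hence so is $\bigoplus_l\cH^{-2}(E|_{S_l})[1]$.
Now \eqref{eq:Fiber} gives $I(E)\geq k\,\kappa\,(\omega^2H)\rk\cH^{-2}(E)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Raise}]
Choose $K$ as in Lemma~\ref{lem:Rank} for $\varepsilon=1/(4\Lambda)$.
For $E\in\cP_K([\frac14,\frac34])$ we have
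\begin{equation}\label{eq:Half}
\Lambda\ch_0(E)\leq\Lambda\bigl(\rk\cH^0(E)+\rk\cH^{-2}(E)\bigr)\leq\tfrac12I(E).
\end{equation}
We may therefore apply Lemma~\ref{lem:RealPart} to $\sigma_K$ with its phases shifted by $\frac12$.
This gives a path starting at $\sigma_K$, with central charges
\[
Z+KR-i\lambda\ch_0,\qquad\lambda\in[0,\Lambda],
\]
along which the heart $\cP_K((\frac12,\frac32])$ is constant.

We check that this path lies in $\Geo(X)$.
Let $0\to E\to k(x)\to Q\to0$ be an exact sequence in this heart with $E,Q\neq0$.
As $k(x)$ is $\sigma_K$-stable, we have $E\in\cP_K((\frac12,1))$ and $Q[-1]\in\cP_K((0,\frac12])$.
Moreover, $\cH^{-2}(E)\cong\cH^{-2}(Q[-1])$ and $I(E)=I(Q[-1])>0$.
Applying the first inequality of Lemma~\ref{lem:Rank} to $E$ and the second to $Q[-1]$, we see that \eqref{eq:Half} holds for $E$.
Hence $I(E)-\lambda\ch_0(E)>0$, and $k(x)$ remains stable of phase $1$.

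Concatenating with the path from $\sigma$ to $\sigma_K$, we obtain a path as in Lemma~\ref{lem:Maximum}.
Along any such path $\omega$ and $B$ are constant, so compatibility passes from its starting point to its endpoint.
Since $\Geo(X)$ is open in the locus $Z(k(x))=-1$, adding a small constant functional vanishing on $k(x)$ to all the central charges produces another path of this kind.
Its starting point is compatible by Lemma~\ref{lem:Restrict}(3), and every point of $\Geo(X)$ near our endpoint is reached in this way.
The endpoint is therefore admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
Using the action of $\C$, we may assume that $\sigma\in\Geo(X)$.
The hypotheses are preserved by small deformations in $\Geo(X)$, and we claim that we can arrange that
\[
\omega=cA\qquad\text{and}\qquad B=\tfrac12K_X+c_1(L)+\beta A,
\]
where $A$ is very ample, $L$ is a line bundle, $c>0$, and $\beta$ is irrational.
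Indeed, first perturb $\omega$ so that its coordinates in an integral basis of $\NS(X)_\R$ are linearly independent over $\Q$.
By Kronecker's theorem, $B-\frac12K_X$ is then arbitrarily close to a class $t\omega+c_1(L)$.
Now replace $\omega$ by a sufficiently close rational class, and $t$ by a close irrational number.
After these changes $\sigma$ is generic, since $m/c$ is rational while $\mu(v)/c\in\Q-\beta A^2H$ is not.

Consider the family $\tau_{a,b}$ associated with $A$.
As $c_1(N_X)=(n+1)A+K_X$, we can choose $b$ so that the imaginary part for $\tau_{a,b}\otimes L$ is
\[
a\bigl(A\ch_2^B-\alpha_a\ch_0\bigr),\qquad\alpha_a=\tfrac16a^2A^3+\text{constant}.
\]
Take $a$ so large that $c\alpha_a>\alpha$ and $\delta_H(\tau_{a,b})<1$.
By Corollary~\ref{cor:Pic} and Lemma~\ref{lem:Restrict}(3), the stability condition $\tau_{a,b}\otimes L$ is admissible and lies in $\Stab^\dagger(X)$.
Multiplying its imaginary part by $c/a$ preserves both properties, since this operation does not change hearts.
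The result has imaginary part $I-\Lambda\ch_0$, where $\Lambda=c\alpha_a-\alpha>0$.
By Propositions~\ref{prop:Raise} and~\ref{prop:Compare}, it lies in the same component as $\sigma$.\qed

\section{Fibrations and crepant resolutions}\label{sec:Applications}

In this section we prove Theorems~\ref{thm:Fibration} and~\ref{thm:McKay}.
In both cases we must show that certain sheaves supported on fibers are stable.
The following observation, which is equally valid on a quotient stack, confines their destabilizing objects to fibers.
It plays the role of \cite[Proposition~3.1]{LMPSZ} in the absence of a map to an abelian variety.

\begin{lemm}\label{lem:Fiber}
Assume that $\delta_H(\sigma)<1$, and let $F\to E\to Q$ be a triangle with $F\in\cP(\geq\phi)$ and $Q\in\cP(\leq\phi)$.
If a section $s$ of $H$ acts by zero on $E$, then it acts by zero on $F$.
\end{lemm}

\begin{proof}
The composition of $s\colon F(-H)\to F$ with $F\to E$ is zero, so $s$ factors through $Q[-1]\in\cP(\leq\phi-1)$.
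But $F(-H)\in\cP(>\phi-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Fibration}}
Let $H$ and $H'$ be the pullbacks of a very ample line bundle on $Y$; they are intertwined by $\Phi$.
Let $A$ be a very ample multiple of the given polarization of $X$.
By Corollaries~\ref{cor:Equivalence} and~\ref{cor:Pic}, it suffices to find $b$ such that, for $a\gg0$, all the sheaves $E=\Phi(k(x'))$ are $\tau_{a,b}$-stable of phase in $(0,1]$.
This is clear if they have dimension zero, so assume that they have dimension one or two.
We adapt the large volume argument of \cite[Section~14]{Bri08}.

Write $(v_0,\dots,v_3)=e^{-bA}\td(N_X)^{-1}\ch$.
For objects of rank zero, set $r=A^2v_1\in\Z$, $d=Av_2\in\frac12\Z-br$ and $e=v_3$, so that
\[
Z_{a,b}=-e+\tfrac12a^2r+iad .
\]
By Riemann--Roch on $\PP^n$, Gieseker stability is governed by the lexicographic order on $(d/r,e/r)$ in dimension two, and by $e/d$ in dimension one.
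Fix an irrational $b$ with $d(E)>0$.
Then a torsion sheaf with $d=0$ has dimension zero.
Fix $a_0$ such that $\delta_H(\tau_{a,b})<1$ for $a\geq a_0$, and denote the slicing and heart of $\tau_{a,b}$ by $\cP_a$ and $\cA_a$.

Let $G$ be a sheaf on a scheme-theoretic fiber $X_y$, and let $G'\to G\to G''$ be its truncation at phase $0$ for $\cP_a$.
By Lemma~\ref{lem:Fiber}, both $G'$ and $G''$ are supported on $X_y$.
By Lemma~\ref{lem:Geometric} they lie in $\D^{[-1,0]}$ and $\D^{[0,1]}$ respectively, so they are sheaves.
Hence $\cP_a(>0)$ and $\cP_a(\leq0)$ cut out a torsion pair $(\cT_y,\cF_y)$ on $\Coh(X_y)$.
We have $d\geq0$ on $\cT_y$, while nonzero objects of $\cF_y$ have $r>0$ and $d<0$.
Consequently, this torsion pair does not depend on $a\geq a_0$.
By semistability, $E$ has no nonzero quotient in $\cF_y$, so $E\in\cA_a$.

Suppose that $E$ is not $\tau_{a,b}$-stable, and let $F\subset E$ be the first step of its Harder--Narasimhan filtration or, if $E$ is semistable, of a Jordan--H\"older filtration.
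Then $0\leq d(F)\leq d(E)$ and
\begin{equation}\label{eq:Destabilize}
d(F)\Re Z_{a,b}(E)\geq d(E)\Re Z_{a,b}(F).
\end{equation}
By Lemmas~\ref{lem:Fiber} and~\ref{lem:Geometric}, the objects $F$ and $Q=E/F$ lie in $\D^{[-1,0]}$.
So $F$ is a sheaf on $X_y$, and there is an exact sequence
\[
0\longrightarrow G\longrightarrow F\longrightarrow E\longrightarrow\cH^0(Q)\longrightarrow0,
\]
where $F\in\cT_y$ and $G=\cH^{-1}(Q)\in\cF_y$.
It follows that $F$ is also a subobject of $E$ in $\cA_{a_0}$, and therefore $-\Re Z_{a_0,b}(F)$ is at most the $\tau_{a_0,b}$-mass of $E$.
This mass is bounded independently of $x'$: the kernel of $\Phi$ is a direct summand of a bounded complex of sums of external products of line bundles, and mass is subadditive in triangles \cite{Ike21}.
Hence
\[
e(F)\leq\tfrac12a_0^2\,r(F)+C,
\]
where $C$ is independent of $a$ and $x'$.

By \eqref{eq:Destabilize} we have $\Re Z_{a,b}(F)\leq|\Re Z_{a,b}(E)|$, so $r(F)\leq r(E)$ for $a\gg0$.
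Thus $(r(F),d(F))$ belongs to a fixed finite set, and $e(F)$ is bounded above.
We rewrite \eqref{eq:Destabilize} as
\begin{equation}\label{eq:Destabilize2}
\tfrac12a^2\bigl(d(F)r(E)-d(E)r(F)\bigr)\geq d(F)e(E)-d(E)e(F).
\end{equation}
If $r(E)=0$, then $r(F)=0$ and $G=0$, and \eqref{eq:Destabilize2} contradicts the stability of $E$.
If $r(E)>0$, then for $a\gg0$ we obtain $d(F)r(E)\geq d(E)r(F)$.
The image of $F$ in $E$ satisfies the opposite inequality, and so does $G$, strictly unless $G=0$.
Hence $F$ is a proper subsheaf of $E$ with the same value of $d/r$.
Now \eqref{eq:Destabilize2} gives $e(F)/r(F)\geq e(E)/r(E)$, again contradicting Gieseker stability.
All bounds on $a$ were independent of $x'$, so this completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:McKay}}
Let $A$ be a $\Gamma$-invariant very ample line bundle on $M$, and let $\pi\colon M\to[M/\Gamma]$ be the quotient map.
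The action of $\Gamma$ extends to $\PP^n$, whose automorphism group is connected and hence acts trivially on $\Stab(\PP^n)$ (\cite[Theorem~3.5.1]{Pol07}, \cite[Theorem~2.23]{LMPSZ}).
Thus $\tau_{a,b}$ is $\Gamma$-invariant.
By \cite{Pol07,MMS09} (see \cite[Theorem~2.16]{LMPSZ}), it induces a stability condition $\sigma_0=(Z_0,\cP_0)$ on $[M/\Gamma]$, where $Z_0=Z_{a,b}\circ\pi^*$, and $E$ is semistable of phase $\phi$ if and only if $\pi^*E$ is.

We first check the support property on $\Knum([M/\Gamma])\cong\Knum(X)$.
For a fixed object $G$ and semistable $E\in\cP_0((0,1])$, Theorem~\ref{thm:Li}(2) gives
\[
|\chi(G,E)|\leq\sum_j\dim\Hom(\pi^*G,\pi^*E[j])\leq C\,|Z_0(E)|,
\]
since by Lemma~\ref{lem:Geometric} only a fixed finite set of $j$ contributes.
As in \cite{Che26}, letting $G$ run through a basis of the numerical Grothendieck group proves the support property.

Let $H$ denote the pullback of a very ample line bundle on $M/\Gamma$ to any of $M$, $[M/\Gamma]$ and $X$.
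Tensoring by $H$ commutes with $\Phi$.
By Corollary~\ref{cor:Pic}, we have $\delta_H(\sigma_0)<1$ for $a\gg0$.
Define
\[
\theta(E)\coloneqq\chi(M,\pi^*E)-|\Gamma|\,\chi([M/\Gamma],E),
\]
and let $\sigma_\varepsilon$ be the deformation of $\sigma_0$ with central charge $Z_\varepsilon=Z_0+i\varepsilon\theta$.
We take $\varepsilon>0$ so small that $\dist(\cP_0,\cP_\varepsilon)<\frac14$ and $\delta_H(\sigma_\varepsilon)<1$.

For $x\in X$, the object $E=\Phi(k(x))$ is the structure sheaf of a $\Gamma$-cluster.
Its space of sections is the regular representation, so $\theta(E)=0$ and the only invariant sections are the constants.
We claim that $E$ is $\sigma_\varepsilon$-stable of phase $1$.
Otherwise, as $Z_\varepsilon(E)$ is a negative real number, there is a triangle $F\to E\to Q$ with
\[
0\neq F\in\cP_\varepsilon([1,\tfrac54))\qquad\text{and}\qquad0\neq Q\in\cP_\varepsilon((\tfrac34,1]).
\]
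The cluster lies in a scheme-theoretic fiber over $M/\Gamma$, so $F$ and $Q$ have finite support by Lemma~\ref{lem:Fiber}.
They lie in $\cP_0((0,2))$, and sheaves with finite support have $\sigma_0$-phase $1$, so $F$ and $Q$ are sheaves.
Thus $F$ is a proper nonzero ideal of $E$.
It contains no nonzero invariant section, so $\Im Z_\varepsilon(F)=\varepsilon\theta(F)>0$.
This contradicts $F\in\cP_\varepsilon([1,\frac54))$, and proves the claim.

Therefore $\Phi^{-1}(\sigma_\varepsilon)$ is geometric and satisfies $\delta_H<1$.
By Theorem~\ref{thm:Main}, it belongs to $\Stab^\dagger(X)$.
Letting $\varepsilon\to0$ completes the proof.\qed

\begin{rema}
Tensoring by a character of $\Gamma$ fixes $\sigma_0$.
Hence the corresponding autoequivalences of $\Db(X)$, which play the role of the monodromy around the orbifold point, preserve $\Stab^\dagger(X)$.
\end{rema}

\end{document}
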